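\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Prob}{\operatorname{Prob}}
\begin{document}

\title{Market fluctuations at the percolation threshold:\\ exact returns, size effects and crash tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We solve the Cont--Bouchaud percolation model of a stock market on the random graph, for every activity of the traders. For any finite number of traders, the joint distribution of buy and sell orders is expressed through the Laplace transform of the lognormal law. In the critical window, the distribution of returns converges to a scaling function given in closed form by fractional powers of Airy functions. The same function governs lattices of high dimension. At the threshold its tail is $Kr^{1/2}\exp(-cr^3)$, with explicit $K$ and $c$. The constant $c$ is strictly below the value $1/8$ known for the largest cluster, and equals $2/27$ at full activity. The L\'evy law with exponent $3/2$ is the limit of vanishing activity.
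\end{abstract}

\section{Stylized facts of percolation markets}

The percolation model of Cont and Bouchaud \cite{CB} is a natural testing ground for theories of market fluctuations, for three reasons.
\begin{itemize}
\item It isolates one mechanism, herding. Traders are linked at random, each cluster of linked traders takes a common decision, and the return is the excess of purchases over sales.
\item It has only three parameters: the number $N$ of traders, the probability $p$ of a link, and the activity $a$, which is the probability that a cluster trades during one time step.
\item At the percolation threshold it is not self-averaging, so its returns should follow a non-trivial universal law however large the market is.
\end{itemize}

The review of Sornette, Stauffer and Takayasu \cite{SST} describes what was known of this law in 1999. If $a$ is so small that at most one cluster trades, the return inherits the power law of the cluster sizes, with cumulative exponent $\alpha=3/2$ on the random graph. For larger $a$, the evidence came from simulations. They showed a crossover to a bell shape resembling a Gaussian \cite{SP}, and a shape which at the threshold hardly depends on $N$. The calculation in \cite{CB} treats the cluster sizes as independent, which they are not at the threshold.

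The critical clusters themselves are now well understood. Aldous \cite{Aldous} identified their rescaled sizes with the excursion lengths of a Brownian motion with parabolic drift. Pittel \cite{Pittel} obtained the tail of the largest one, and Janson and Spencer \cite{JS} the intensity and rigidity of the whole sequence. Blanc-Renaudie and Nachmias \cite{BRN} proved that high-dimensional tori have the same limit. These results describe the limiting return implicitly, as an infinite sum of dependent excursion lengths with random signs. We know of no earlier expression for the density of this sum or for its tail. For $a=1$ it is the signed cluster mass, whose distribution was recently studied by simulation \cite{Zhu}.

Here we calculate this distribution exactly. Section 2 treats arbitrary $N$, $p$ and $a$, and shows that herding is equivalent to a common multiplicative noise built from a lognormal variable. Section 3 contains the main result, the local limit law (\ref{local}) for the orders and the resulting density (\ref{Phi}) of the returns in the whole critical window. Section 4 extracts the tail (\ref{tail}), which rules out a true Gaussian at the threshold, and recovers $\alpha=3/2$ at small activity.

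Several ingredients are borrowed. Colouring the clusters of a random graph produces random-cluster models, as exploited by Bollob\'as, Grimmett and Janson \cite{BGJ}; the critical window of these models is studied in \cite{LL,Homer}. The link between connected graphs and lognormal cumulants goes back to Mallows and Riordan \cite{MR}. Flajolet, Salvy and Schaeffer \cite{FSS} traced the Airy function in graph enumeration to two coalescing saddle points, and contour integrals of Airy functions appear for directed graphs in \cite{Dovgal}. The additional step taken here is to use Thorin's theorem on the lognormal law \cite{Thorin}. It allows us to take, and to control, fractional powers of the divergent generating function of graphs.

\section{Markets with a finite number of traders}

\subsection{Basic model and its weights}

We use the following variables:
\begin{enumerate}
\item $N$, the number of traders;
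\item $p\in(0,1)$, the probability that a given pair is linked, independently of other pairs, and $h=-\ln(1-p)$;
\item $q_1,\dots,q_k>0$, with sum one, the probabilities with which each cluster independently takes one of $k$ decisions;
\item $N_i$, the number of traders who take decision $i$.
\end{enumerate}
In the market of \cite{SST}, the decisions are to buy, to sell or to wait, with $q_+=q_-=a/2$ and $q_0=1-a$. The last is dropped if $a=1$. The return is $R=N_+-N_-$ and the volume is $N_++N_-$. Keeping $k$ general also covers unequal probabilities to buy and to sell. It covers the whole price path over $T$ steps on a fixed network too, since a sequence of $T$ decisions is one decision among $3^T$.

Define the weights
\begin{equation}
W_n(q)=\sum_{g}(e^h-1)^{{\rm links}(g)}\,q^{{\rm clusters}(g)},\qquad W_0(q)=1,
\end{equation}
where $g$ runs over all graphs on $n$ labelled traders. In particular $W_n(1)=e^{hn(n-1)/2}$. A graph $g$ on $N$ traders has probability $(e^h-1)^{{\rm links}(g)}/W_N(1)$, and no link joins traders with different decisions. Hence, for $n_1+\dots+n_k=N$,
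\begin{equation}
\Prob(N_1=n_1,\dots,N_k=n_k)=\frac{N!}{W_N(1)}\prod_{i=1}^k\frac{W_{n_i}(q_i)}{n_i!}.
\label{product}
\end{equation}
The exponential formula (see \cite{ScS}) gives the identity of formal series
\begin{equation}
\sum_n W_n(q)\frac{z^n}{n!}=\Big(\sum_n W_n(1)\frac{z^n}{n!}\Big)^q .
\label{formal}
\end{equation}
These series diverge for every $z\neq0$, so we first replace them by true functions.

\subsection{Herding as multiplicative noise}

Let $Z$ be a standard Gaussian variable and $X=\exp(\sqrt h\,Z-h/2)$. Then $\langle X^n\rangle=W_n(1)$. For $z<0$ put
\begin{equation}
G(z)=\langle e^{zX}\rangle=\frac1{\sqrt{2\pi h}}\int_{-\infty}^{\infty}\exp\Big(-e^y-\frac{(y-\ln(-z)+h/2)^2}{2h}\Big)\,dy .
\label{Gint}
\end{equation}
The integral is an entire function of $\ln(-z)$. It continues $G$ to the plane cut along $[0,\infty)$, including both edges of the cut. For $z=\rho e^{i\theta}$ with $0\le\theta\le2\pi$, it reads
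\begin{equation}
G(z)=e^{(\theta-\pi)^2/2h}\Big\langle\exp\big(-\rho X+i(\theta-\pi)Z/\sqrt h\big)\Big\rangle .
\label{Grot}
\end{equation}
Thus $G$ is bounded. Taylor's formula for $e^{-\rho X}$ shows that $G(z)=\sum_{n\le m}W_n(1)z^n/n!+O(|z|^{m+1})$ for each $m$, uniformly in $\theta$.

Thorin's theorem \cite{Thorin,Bondesson} states that $X$ is a generalized gamma convolution. This means that there is a positive measure $U$ on $(0,\infty)$, with $\int\ln(1+1/t)\,U(dt)<\infty$, such that
\begin{equation}
\ln G(z)=-\int\ln(1-z/t)\,U(dt)
\label{thorin}
\end{equation}
in the cut plane. There is no drift term because $X$ takes arbitrarily small values. We draw three consequences.
\begin{itemize}
\item $G$ has no zeros in the cut plane, so $G^q=e^{q\ln G}$ is well defined. By (\ref{formal}),
\begin{equation}
G(z)^q=\sum_{n\le m}W_n(q)\frac{z^n}{n!}+O(|z|^{m+1}),
\label{expand}
\end{equation}
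uniformly in $\theta$.
\item Because of the identity
\begin{equation}
|t-\rho e^{i\theta}|^2=(t-\rho)^2+4t\rho\sin^2(\theta/2),
\label{chord}
\end{equation}
$|G(\rho e^{i\theta})|$ decreases as $\theta$ goes from $0$ to $\pi$. Hence $G$ does not vanish on the upper edge either, and $\ln G$ is continuous up to it.
\item Letting $z$ approach the upper edge in (\ref{thorin}), this continuity shows that $U$ has no atoms and that
\begin{equation}
\Im\ln G(\rho+i0)=\pi\,U((0,\rho]).
\label{phase}
\end{equation}
\end{itemize}

The measure $q_iU$ again defines a generalized gamma convolution. We can therefore write $X=X_1+\dots+X_k$, with independent positive $X_i$ such that $\langle e^{zX_i}\rangle=G(z)^{q_i}$. By (\ref{expand}), $\langle X_i^n\rangle=W_n(q_i)$, and (\ref{product}) becomes
\begin{equation}
\Prob(N_1=n_1,\dots,N_k=n_k)=\Big\langle\frac{X^N}{\langle X^N\rangle}\;N!\prod_{i=1}^k\frac{(X_i/X)^{n_i}}{n_i!}\Big\rangle .
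\label{mixture}
\end{equation}
The network has disappeared. One may draw the $X_i$ with the weight $X^N$, and then let the traders decide {\em independently}, with probabilities $X_i/X$. This is a representation of the type of Kingman's paintbox \cite{Kingman}. A compound Poisson representation of the same graph polynomials, in a different range of parameters, is given in \cite{ABRS}.

\subsection{Exact distribution of the orders}

By (\ref{expand}), the integral of $G(z)^qz^{-n-1}/2\pi i$ over the circle $|z|=\epsilon$ tends to $W_n(q)/n!$ as $\epsilon\to0$. We enlarge the circle to any radius $\rho_0$, keeping the two edges of the cut, and use $G(\bar z)=\overline{G(z)}$. For $n\ge1$ this gives
\begin{equation}
\frac{W_n(q)}{n!}=\frac1\pi\int_0^{\rho_0}\frac{\Im G(\rho+i0)^q}{\rho^{n+1}}\,d\rho
+\frac1\pi\Re\int_0^\pi\frac{G(\rho_0e^{i\theta})^q}{(\rho_0e^{i\theta})^n}\,d\theta .
\label{cauchy}
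\end{equation}
Since $G$ is bounded, the second term vanishes as $\rho_0\to\infty$, and
\begin{equation}
\frac{W_n(q)}{n!}=\frac1\pi\int_0^\infty\Im\Big[e^{\pi^2/2h}\big\langle e^{-\rho X-i\pi Z/\sqrt h}\big\rangle\Big]^q\,\frac{d\rho}{\rho^{n+1}} .
\label{exact}
\end{equation}
The power is followed continuously from its value $1$ at $\rho=0$. Equations (\ref{product}) and (\ref{exact}) give the joint distribution of return and volume for all $N$, $p$ and $a$.

\section{Size effects at the percolation threshold}

\subsection{The scaling functions}

The basic special function is
\begin{align}
A(s)&=\int_{-\infty}^{\infty e^{i\pi/4}}e^{v^3/6-sv}\,dv
=2^{1/3}\pi\big[\Bi(2^{1/3}s)+i\Ai(2^{1/3}s)\big]\nonumber\\
&=2^{4/3}\pi\,e^{i\pi/6}\Ai(2^{1/3}e^{2\pi i/3}s).
\label{A}
\end{align}
We use these identities and the following standard properties of Airy functions \cite[Chapter 9]{DLMF}. The function $A$ has no zeros in the half-plane $\Im s\le0$. We define $\ln A$ there by $\Im\ln A(0)=\pi/6$. For $s\ge0$, $\Re A$ is positive and increasing and $\Im A$ is positive. As $|s|\to\infty$,
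\begin{align}
\ln A(s)&=\tfrac13(2s)^{3/2}-\tfrac14\ln(2s)+\tfrac12\ln2\pi+o(1)&&\text{uniformly for }-\pi\le\arg s\le0,\label{Aas}\\
\Im A(s)&\sim\tfrac12\sqrt{2\pi}\,(2s)^{-1/4}e^{-(2s)^{3/2}/3}&&\text{for }s>0.\label{ImAas}
\end{align}

For $0<q\le1$ and real $x$, define
\begin{equation}
f_q(x)=\frac1\pi\int_0^\infty e^{xs}\,\Im A(s)^q\,ds+\frac1\pi\Re\int_0^\infty e^{-ix\tau}A(-i\tau)^q\,d\tau .
\label{f}
\end{equation}
Both integrals converge absolutely, and $f_q(x)$ is jointly continuous in $(q,x)$. Turning the second path to the ray $\arg s=-2\pi/3$, which (\ref{Aas}) allows, gives a form with Airy functions of positive argument only. With $y=2^{-1/3}x$,
\begin{multline}
f_q(x)=(2^{1/3}\pi)^{q-1}\int_0^\infty\Big\{e^{yt}\,\Im\big[\Bi(t)+i\Ai(t)\big]^q\\
+\big[2\Ai(t)\big]^q\,e^{-yt/2}\sin\Big(\frac{\pi(q+2)}6-\frac{\sqrt3}2\,yt\Big)\Big\}\,dt .
\end{multline}

These functions are the scaling limits of the weights. {\em Fix $0<q\le1$ and put $x=h^{2/3}(n-q/h)$. As $h\to0$, uniformly for $x$ in bounded sets,}
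\begin{equation}
\frac{W_n(q)}{n!}=Q_h(n,q)\,\big[f_q(x)+o(1)\big],
\label{weights}
\end{equation}
{\em where}
\[
Q_h(n,q)=z_c^{-n}\,(2\pi)^{-q/2}\,h^{2/3-q/6}\,e^{q/2h},\qquad z_c=e^{h/2-1}/h .
\]
Since $W_n(q)$ is the partition function of the mean-field random-cluster model, (\ref{weights}) also gives the finite-size scaling function of that model for $q\le1$. For $q=1$, comparison with Stirling's formula for $e^{hn(n-1)/2}/n!$ shows that
\begin{equation}
f_1(x)=e^{x^3/6}.
\label{f1}
\end{equation}

\subsection{Derivation of the scaling law for the weights}

We prove (\ref{weights}) by taking $\rho_0=z_c$ in (\ref{cauchy}). Throughout, $h\le1$, and $C$, $c_0$, $c_1$ are positive constants independent of $h$.

\subsubsection{Two coalescing saddle points}

Write $z=z_c\exp(-h^{2/3}s)$ with $-\pi h^{-2/3}\le\Im s\le0$, and substitute $u=y+\ln h+i\pi$ in (\ref{Gint}). With $\psi(u)=e^u-1-u-u^2/2$, we find
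\begin{align}
G(z)&=(2\pi)^{-1/2}h^{-1/6}\exp\Big(\frac1{2h}-h^{-1/3}s-\frac{h^{1/3}s^2}2\Big)A_h(s),\label{GA}\\
A_h(s)&=h^{-1/3}\int_\Gamma\exp\Big(\frac{\psi(u)-h^{2/3}su}h\Big)\,du .\label{Ah}
\end{align}
The path is at first the line $\Im u=\pi$. The integrand has Gaussian decay as $\Re u\to-\infty$, so we may take instead $\Gamma=(-\infty,0]\cup\Gamma_+$. Here $\Gamma_+$ runs straight from $0$ to $\pi+i\pi$ and then horizontally to the right. Any real translate of $\Gamma$ gives the same integral.

We need two inequalities on these paths:
\begin{equation}
\Re\psi(u)\le-c_1\min(|u|^2,|u|^3)\ \text{ on }\Gamma,\qquad \Re(e^u-1-u)\le0\ \text{ on }\Gamma_+ .
\label{ineq}
\end{equation}
On the negative axis, $\psi$ is negative and behaves as $u^3/6$ near $0$ and as $-u^2/2$ at infinity. For $u=(1+i)y$ with $0<y\le\pi$, both real parts equal $e^y\cos y-1-y$. This function behaves as $-y^3/3$ near $0$ and has second derivative $-2e^y\sin y\le0$, so it is negative. On the horizontal part, both real parts are at most $-e^{\Re u}$. This proves (\ref{ineq}).

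Put $u=h^{1/3}v$ in (\ref{Ah}). Then $\psi(u)/h\to v^3/6$, while $\Re\psi(u)/h\le-c_1\min(|v|^2,|v|^3)$. By dominated convergence,
\begin{equation}
A_h\to A\quad\text{uniformly on bounded sets}.
\label{conv}
\end{equation}
We define $\ln A_h$ from $\ln G$ through (\ref{GA}). Inserting (\ref{GA}) in (\ref{cauchy}) gives the exact relation
\begin{multline}
\frac{W_n(q)}{n!\,Q_h(n,q)}=\frac1\pi\int_0^\infty e^{xs-qh^{1/3}s^2/2}\,\Im A_h(s)^q\,ds\\
+\frac1\pi\Re\int_0^{\pi h^{-2/3}}e^{-ix\tau+qh^{1/3}\tau^2/2}A_h(-i\tau)^q\,d\tau .
\label{twoterms}
\end{multline}
It remains to identify the branch of the power and to dominate the two integrands.

\subsubsection{Contribution of the cut}

Let $s\ge0$, and let $\beta\ge0$ solve $\psi'(\beta)=h^{2/3}s$. We use the path $\beta+\Gamma$ and split $A_h(s)=B+B'$ into the integrals over $(-\infty,\beta]$ and $\beta+\Gamma_+$.

The term $B$ is real. Since $\psi(u)\ge u^3/6$ for $u\le0$, it satisfies $B\ge\int_{-\infty}^0e^{v^3/6}dv=c_0$.

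For $B'$ we use the identity
\[
\psi(\beta+u)-h^{2/3}s(\beta+u)=\psi(\beta)-h^{2/3}s\beta+\psi(u)+(e^\beta-1)(e^u-1-u).
\]
With (\ref{ineq}) it gives $|B'|\le C\exp\big([\psi(\beta)-h^{2/3}s\beta]/h\big)$. Now $\beta$ minimizes $\psi(t)-h^{2/3}st$ over $t\ge0$, and $\psi(t)\le t^3$ for $0\le t\le1$. Comparing with $t=Mh^{1/3}$, we obtain, for any $M\ge1$ and $h\le M^{-3}$,
\begin{equation}
|\Im A_h(s)|\le|B'|\le Ce^{M^3-Ms}.
\label{cutbound}
\end{equation}

Taking $M=1$ shows that $\Re A_h(s)>0$ for all $s$ beyond a fixed $s_0$. On $[0,s_0]$ the same holds for small $h$, by (\ref{conv}). Thus $G(\rho+i0)$ stays in the right half-plane for $0<\rho\le z_c$. As $\ln G$ starts from $0$ at $\rho=0$, $\ln A_h(s)$ is the principal logarithm for all $s\ge0$. In particular $\ln A_h(0)\to\ln A(0)$. Since $A$ has no zeros for $\Im s\le0$, (\ref{conv}) yields
\begin{equation}
\ln A_h\to\ln A\quad\text{uniformly on bounded subsets of }\Im s\le0 .
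\label{logconv}
\end{equation}

For $\Re\zeta>0$ and $q\le1$ we have $|\Im\zeta^q|\le|\Im\zeta|^q$, because $|\sin q\theta|\le|\sin\theta|\le|\sin\theta|^q$ for $|\theta|\le\pi/2$. By (\ref{cutbound}), the first integrand in (\ref{twoterms}) is therefore at most $C^qe^{qM^3}e^{(x-qM)s}$ in modulus. Choosing $qM\ge1+\sup|x|$, we conclude that the first term of (\ref{twoterms}) tends to the first term of (\ref{f}), uniformly for bounded $x$.

\subsubsection{Contribution of the circle}

With $\theta=h^{2/3}\tau$, the second integrand in (\ref{twoterms}) has modulus
\[
|A_h(0)|^q\,\big|G(z_ce^{i\theta})/G(z_c+i0)\big|^q .
\]
The ratio is at most one, by the monotonicity found in section 2.2. To make it decay, fix $L>0$ and consider the interval $J=[z_c,\,z_c\exp(h^{2/3}L)]$, with $h^{2/3}L\le1$. For $t\in J$, equation (\ref{chord}) gives
\[
|t-z_ce^{i\theta}|\ge\frac{2z_ch^{2/3}\tau}\pi,\qquad\text{while}\qquad|t-z_c|\le2z_ch^{2/3}L .
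\]
In (\ref{thorin}), compare the angle $\theta$ with a smaller angle $\theta'$. Every $t$ contributes with the same sign, so we may keep only $t\in J$. Letting $\theta'\to0$, we get
\begin{equation}
\big|G(z_ce^{i\theta})/G(z_c+i0)\big|\le(\pi L/\tau)^{U(J)}\qquad\text{for }\tau\ge\pi L .
\end{equation}
By (\ref{phase}), (\ref{GA}) and (\ref{logconv}),
\[
\pi U(J)=\Im\ln A_h(-L)-\Im\ln A_h(0)\longrightarrow\Im\ln A(-L)-\pi/6 .
\]
By (\ref{Aas}), this limit tends to $+\infty$ with $L$. We can thus fix $L$ so that $qU(J)\ge2$ for all small $h$. The integrand is then at most a constant times $\min(1,\tau^{-2})$, whatever $x$ is. By (\ref{logconv}) and dominated convergence, the second term of (\ref{twoterms}) tends to the second term of (\ref{f}). This completes the proof of (\ref{weights}).

\subsection{Distribution of returns in the critical window}

Let $p=N^{-1}+\lambda N^{-4/3}$ with $\lambda$ fixed, so that $\lambda=0$ is the threshold. For $n_1+\dots+n_k=N$, put
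\[
x_i=q_i\lambda+\frac{n_i-q_iN}{N^{2/3}},\qquad\text{so that}\quad x_1+\dots+x_k=\lambda .
\]
The main result is the following. {\em As $N\to\infty$, uniformly for bounded $x_i$,}
\begin{equation}
\Prob(N_1=n_1,\dots,N_k=n_k)=N^{-2(k-1)/3}\Big[e^{-\lambda^3/6}\prod_{i=1}^kf_{q_i}(x_i)+o(1)\Big].
\label{local}
\end{equation}
{\em For $0<a<1$, the rescaled return $R/N^{2/3}$ converges in distribution to the law with density}
\begin{equation}
\Phi_{a,\lambda}(r)=e^{-\lambda^3/6}\int_{-\infty}^\infty f_{a/2}(y+r)\,f_{a/2}(y)\,f_{1-a}(\lambda-2y-r)\,dy .
\label{Phi}
\end{equation}
{\em For $a=1$, the limit density is}
\begin{equation}
\Phi_{1,\lambda}(r)=\tfrac12\,e^{-\lambda^3/6}\,f_{1/2}\Big(\frac{\lambda+r}2\Big)f_{1/2}\Big(\frac{\lambda-r}2\Big).
\label{Phi1}
\end{equation}
{\em The convergence holds in total variation once each value of $R$ is spread uniformly over an interval of length $1$ (length $2$ if $a=1$, where $R$ has the parity of $N$).}

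To prove (\ref{local}), note that $Nh\to1$ and $h^{2/3}(N-1/h)\to\lambda$. Hence $h^{2/3}(n_i-q_i/h)=x_i+o(1)$. We insert (\ref{weights}) and (\ref{f1}) in (\ref{product}). All the large factors cancel, since
\[
\prod_{i=1}^kQ_h(n_i,q_i)=h^{2(k-1)/3}\,Q_h(N,1),
\]
and (\ref{local}) follows.

We must still exclude that probability escapes to large $x_i$. Let $s_1\ge s_2\ge\dots$ be the cluster sizes. Aldous' theorem \cite[Corollary 2]{Aldous} states that $N^{-2/3}(s_1,s_2,\dots)$ converges in distribution in $\ell^2$ to a random sequence $\gamma(\lambda)$. In particular $N^{-4/3}\sum_js_j^2$ is tight. Given the network, $N_i$ has mean $q_iN$ and variance $q_i(1-q_i)\sum_js_j^2$. By Chebyshev's inequality, the $x_i$ are tight.

The limit in (\ref{local}) is therefore a probability density in $(x_1,\dots,x_{k-1})$. By Scheff\'e's lemma, the discrete laws, spread over their lattice cells, converge to it in total variation. For $a<1$ we use the coordinates $(R,N_-)$, that is $r=x_+-x_-$ and $y=x_-$. Integrating over $y$ gives (\ref{Phi}). For $a=1$, the relations $x_\pm=(\lambda\pm r)/2$ give (\ref{Phi1}).

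\subsection{From the random graph to lattices}

For a sequence $\gamma\in\ell^2$, let $S(\gamma)=\sum_j\varepsilon_j\gamma_j$, where the $\varepsilon_j$ are the independent decisions $+1,-1,0$ of the clusters. Since
\[
\big\langle(S(\gamma)-S(\gamma'))^2\big\rangle=a\|\gamma-\gamma'\|_2^2,
\]
the law of $S(\gamma)$ is continuous in $\gamma$. Applying this to the random graph shows that $S(\gamma(\lambda))$ has the density $\Phi_{a,\lambda}$. The same limit then holds for every network whose rescaled cluster sizes converge in distribution in $\ell^2$ to $\gamma(\lambda)$.

Such a convergence is proved in \cite[Theorem 1.1]{BRN} for bond percolation on the $d$-dimensional torus with $N$ sites. The links are either between nearest neighbours, with $d$ large enough, or of large enough finite range, with $d>6$. There are lattice constants $C_1,C_2>0$ such that, at $p=p_c(\mathbb Z^d)+C_1\lambda N^{-1/3}$, the cluster sizes multiplied by $C_2N^{-2/3}$ converge to $\gamma(\lambda)$. On these lattices, $C_2R/N^{2/3}$ thus converges in distribution to the law $\Phi_{a,\lambda}$. Exactly at $p_c(\mathbb Z^d)$, the return distribution is $\Phi_{a,0}$ up to the unit of price.

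\section{Crashes and fat tails}

\subsection{Tails of the scaling functions}

For fixed $0<q\le1$ and $w\to+\infty$, we have
\begin{align}
f_q\big((2-q)w\big)&\sim\frac q{\sqrt{2-q}}\Big(\frac w{2\pi}\Big)^{(1-q)/2}e^{(2-q)w^3/6},\label{right}\\
f_q(-qw)&\sim\frac1{\sqrt q}\Big(\frac w{2\pi}\Big)^{(1-q)/2}e^{-qw^3/6}.\label{left}
\end{align}

For (\ref{right}), the second integral in (\ref{f}) is bounded. In the first, (\ref{Aas}) and (\ref{ImAas}) give, with $s=t^2/2$,
\[
\Im A(s)^q\sim\tfrac q2(2\pi)^{q/2}\,t^{-q/2}\,e^{-(2-q)t^3/3}.
\]
The total exponent $(2-q)(wt^2/2-t^3/3)$ has its maximum at $t=w$, with second derivative $-(2-q)w$. Laplace's method gives (\ref{right}).

For (\ref{left}), view (\ref{f}) as the imaginary part of an integral from $-i\infty$ to $0$ and then along the positive axis. By Cauchy's theorem and (\ref{Aas}), the corner can be moved from $0$ to $w^2/2$. The remaining real half-line contributes $O(e^{-qw^3/2})$, which is negligible. On the vertical half-line $s=\frac12w^2(1-i\sigma)$, $\sigma\ge0$, the exponent is
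\[
qw^3\Big[-\frac{1-i\sigma}2+\frac{(1-i\sigma)^{3/2}}3\Big]=qw^3\Big[-\frac16-\frac{\sigma^2}8+O(\sigma^3)\Big].
\]
The real part of the bracket is strictly decreasing, since its derivative is $\frac12\Im(1-i\sigma)^{1/2}$, and it behaves as a negative multiple of $\sigma^{3/2}$ at infinity. The Gaussian integral around $\sigma=0$, with the prefactor $(2\pi)^{q/2}w^{-q/2}$ from (\ref{Aas}), gives (\ref{left}).

\subsection{Is there a crossover to a Gaussian?}

At the threshold there is none. {\em For every activity $0<a\le1$,}
\begin{equation}
\Phi_{a,0}(r)\sim K(a)\,|r|^{1/2}\,e^{-c(a)|r|^3}\quad\text{as }|r|\to\infty,\qquad\text{with }0<c(a)<\tfrac18 .
\label{tail}
\end{equation}
For $a=1$, equations (\ref{Phi1}), (\ref{right}) and (\ref{left}) give at once, for any $\lambda$ and $r\to+\infty$,
\begin{equation}
\Phi_{1,\lambda}(r)\sim\frac{3^{-3/4}}2\sqrt{\frac r{2\pi}}\;\exp\Big(\frac{(r+\lambda)^3}{108}-\frac{(r-\lambda)^3}{12}-\frac{\lambda^3}6\Big),
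\end{equation}
so that $c(1)=2/27$. For $a<1$, put $b=a/2$ and
\[
w_+=\frac{1-\eta}{2-b},\qquad w_-=\frac\eta b,\qquad w_0=\frac{1-2\eta}{1-a},
\]
where $\eta$ is the unique root in $(0,1/2)$ of the quadratic equation $w_+^2+w_-^2=2w_0^2$. The constants are then
\begin{equation}
c(a)=\frac{w_-^2-w_+^2}{12},\qquad
K(a)=(w_+w_-)^{(1-b)/2}\,w_0^{\,b}\,\sqrt{\frac b{2\pi(2-b)(1-a)D}},
\label{cK}
\end{equation}
with $D=w_-/b+4w_0/(1-a)-w_+/(2-b)$.

To derive this, let $\omega_q(x)=x/(2-q)$ for $x\ge0$ and $\omega_q(x)=-x/q$ for $x\le0$. Put $e_q(x)=x\,\omega_q(x)^2/6$, whose derivative is $\omega_q^2/2$. By (\ref{right}), (\ref{left}) and continuity, $|f_q(x)|$ is at most a constant times $(1+|x|)^{1/2}e^{e_q(x)}$ for all $x$. The density is even, so take $r>0$ and replace $y$ by $ry$ in (\ref{Phi}). The exponent of the integrand is $r^3E(y)$, where
\begin{align*}
E(y)&=e_b(1+y)+e_b(y)+e_{1-a}(-1-2y),\\
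2E'(y)&=\omega_b(1+y)^2+\omega_b(y)^2-2\,\omega_{1-a}(-1-2y)^2 .
\end{align*}
There are three ranges of $y$.
\begin{itemize}
\item For $y\ge0$, the third $\omega$ equals $(1+2y)/(1-a)$ and exceeds the other two. Hence $E'<0$.
\item For $y\le-1/2$, the second $\omega$ equals $2|y|/a$, which is more than twice the third, $(2|y|-1)/(1+a)$. Hence $E'>0$.
\item In between, $E'$ is a polynomial of degree at most two with opposite signs at the two ends. It has exactly one zero there, which is simple. This zero is $y=-\eta$.
\end{itemize}
The first two comparisons also show that $E(y)$ decreases as $-|y|^3$, up to positive constants, at both infinities. Thus $E$ has a unique maximum, with $E''(-\eta)=-D<0$. Near it, the three arguments in (\ref{Phi}) are all of order $r$, so (\ref{right}) and (\ref{left}) apply. Laplace's method gives the asymptotic form (\ref{tail}), with the stated $K(a)$ and with
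\[
c(a)=-E(-\eta)=\tfrac16\big[\eta w_-^2+(1-2\eta)w_0^2-(1-\eta)w_+^2\big].
\]
Substituting $w_0^2=(w_+^2+w_-^2)/2$ gives (\ref{cK}).

If we had $w_-\le w_+$, then also $w_0\le w_+$, contradicting $(2-b)w_+=bw_-+(1-a)w_0$. Hence $c(a)>0$. Finally,
\begin{equation}
c(a)\le-E(-b)=\frac{(1-b)(3-2b)}{6(2-b)^2}<\frac18 ,
\end{equation}
the last inequality being equivalent to $10b^2<16b$. This proves (\ref{tail}).

The value $1/8$ has a simple meaning. At $\lambda=0$, the mean density of clusters of rescaled size $r$ behaves as
\begin{equation}
\Lambda(r)\sim(8\pi)^{-1/2}\,r^{1/2}\,e^{-r^3/8}
\label{Lambda}
\end{equation}
for large $r$ \cite{JS}; see also \cite{Pittel}. By (\ref{tail}), a crash of size $r$ is more likely than a cluster of that size by a factor of order $\exp[(\frac18-c(a))r^3]$. At any positive activity, the extreme returns therefore cannot be attributed to one cluster carrying the whole order. They require the agreement of several clusters.

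\subsection{How is the exponent $\alpha=3/2$ recovered?}

The single-cluster picture of \cite{CB,SST} reappears as $a\to0$. In the far tail, $w_-^2\le2w_0^2$ forces $\eta\to0$, so that $w_+\to1/2$, $w_0\to1$ and $w_-\to\sqrt7/2$. Then (\ref{cK}) gives
\[
c(a)\to\tfrac18,\qquad K(a)\sim\tfrac a2(8\pi)^{-1/2}.
\]
These are exactly the constants of $\frac a2\Lambda(r)$, which provides an independent check of our formulas.

In the centre of the distribution we find a L\'evy law. {\em If $N\to\infty$ and then $a\to0$, at fixed $\lambda$,}
\begin{equation}
\Big\langle\exp\Big(\frac{i\sigma R}{(aN)^{2/3}}\Big)\Big\rangle\longrightarrow\exp\big(-\tfrac23|\sigma|^{3/2}\big).
\label{levy}
\end{equation}
To see this, consider $q^{2/3}f_q(q^{2/3}x)$ as $q\to0$. The first integral in (\ref{f}) contributes $o(1)$, since $|\Im A^q|\le q(\Re A)^{q-1}\Im A$ for $s\ge0$. In the second, put $\tau=q^{-2/3}\sigma$. By (\ref{Aas}), $A(-i\tau)^q$ tends to $\exp[-\frac23(1+i)\sigma^{3/2}]$ and is bounded by a constant times $\exp(-\frac23\sigma^{3/2})$. Thus $q^{2/3}f_q(q^{2/3}x)$ tends to the stable density $g(x)$ with this characteristic function.

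Also $f_{1-a}\to f_1$ locally uniformly. Hence the limit density (\ref{local}), written for $(x_+,x_-)/b^{2/3}$, tends pointwise to $g(x)g(x')$, and in total variation by Scheff\'e's lemma. The difference of these two independent variables has characteristic function $\exp(-\frac43|\sigma|^{3/2})$. With $b=a/2$, this is (\ref{levy}).

\section{Conclusion}

We have shown that the percolation market on the random graph is exactly solvable. At finite size, its clusters can be replaced by a multiplicative noise common to all traders, and the distribution of the orders follows from (\ref{product}) and (\ref{exact}). In the critical window, this distribution becomes a product of functions $f_q$, one for each decision, coupled only by the conservation of the number of traders. This gives the size-independent shape of the returns for every activity, on the random graph and on high-dimensional tori.

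The formula contains both regimes described in \cite{SST}. At small activity it reduces to the L\'evy law with exponent $3/2$. At finite activity and at the threshold it is never Gaussian. Its tail is cubic in the exponent, with a constant that depends on the activity and is always below that of the largest cluster.

The tail (\ref{tail}) is a property of the limit law, and we have not determined how fast $r$ may grow with $N$. Our results do not cover lattices of dimension six or less. They also confirm that the basic mean-field model does not produce the empirical exponent $\alpha\approx3$, for which additional mechanisms such as those reviewed in \cite{SST} remain necessary.

\end{document}
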